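\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\tr}{tr}
\def\R{\mathbb{R}}
\def\S{\mathbb{S}}
\def\D{\mathcal{D}}
\def\phi{\varphi}
\def\epsilon{\varepsilon}
\def\theta{\vartheta}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Hypersurfaces contracting with speeds of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a closed strictly convex hypersurface of any dimension contract with
a convex speed that is homogeneous of any degree larger than one. We prove
that its principal curvatures eventually agree with those of the shrinking
sphere up to a factor that is independent of the initial hypersurface. No
pinching is assumed, and the result extends to non-degenerate inverse concave
speeds. For surfaces, we prove convergence to a round point for every convex
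speed of degree at most five.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is about closed strictly convex hypersurfaces
$M_t\subset\R^{n+1}$, $n\ge2$, that move according to
\begin{equation}\label{flow}
\frac d{dt}X=-F\nu,\qquad F=f(\lambda_1,\dots,\lambda_n)^\alpha,\qquad\alpha>1.
\end{equation}
Throughout, $f$ is a smooth symmetric function of the principal curvatures
on the positive cone. It is homogeneous of degree one, has positive partial
derivatives, and is normalized by $f(1,\dots,1)=1$. We impose two conditions.
\begin{itemize}
\item[(F1)] $f$ is inverse concave, that is,
$f_*(r):=f(r_1^{-1},\dots,r_n^{-1})^{-1}$ is concave.
\item[(F2)] $\eta:=\lim_{s\downarrow0}f(1,s,\dots,s)>0$.
\end{itemize}
Both hold whenever $f$, or equivalently $F$, is convex. The hypersurfaces
shrink to a point $Q$ at a finite time $T$. The sphere that disappears at
the same time has radius
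$$\rho(t):=\bigl((1+\alpha)(T-t)\bigr)^{1/(1+\alpha)}.$$

For $\alpha>1$, the ratio of the principal curvatures can increase along the
flow \cite{A10}, so one cannot bound it by its initial maximum. Our main
theorem says that it stays bounded nevertheless, and that the eventual bound
does not remember the initial hypersurface.

\begin{theorem}\label{main}
Let $n\ge2$ and $\alpha>1$, and let $f$ satisfy \textup{(F1)} and
\textup{(F2)}. There is a constant $C=C(n,\alpha,\eta)$ with the following
property. For every smooth closed strictly convex $M_0\subset\R^{n+1}$, there
is $t_*<T$ such that the solution of \eqref{flow} satisfies
$$\frac1{C\rho(t)}\le\lambda_i\le\frac C{\rho(t)}\qquad\text{and}\qquad
\frac{\rho(t)}C\le\langle X-Q,\nu\rangle\le C\rho(t)$$
for $t_*\le t<T$ and $1\le i\le n$. In particular,
$\lambda_{\max}/\lambda_{\min}$ is bounded on $[0,T)$.
\end{theorem}

Hence the rescaled hypersurfaces $(M_t-Q)/\rho(t)$ eventually lie in one
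fixed $C^\infty$-compact family of strictly convex hypersurfaces. If they
converge at all, they converge smoothly to the unit sphere, see Corollary
\ref{compact}.

The heart of the proof is Theorem \ref{key}. It controls
\begin{equation}\label{quantity}
\max_{M_t}\;R\,F\left(\frac Fb\right)^{\epsilon}
\end{equation}
for a small $\epsilon>0$. Here $R$ is the radius of the smallest ball that
contains $M_t$ and touches it at the given point, and $b$ is the width in the
normal direction. We do not claim that \eqref{quantity} is monotone. We show
that its scaling invariant version, as long as it is large, drops by a
definite factor over a fixed number of halvings of $\rho$.

For surfaces we also determine the limit, for all convex speeds up to degree
five at once.

\begin{theorem}\label{surf}
Let $n=2$, let $f$ be convex, and let $1<\alpha\le5$. Under \eqref{flow},
every smooth closed strictly convex surface converges to a round point:
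$(M_t-Q)/\rho(t)$ tends to $\S^2$ in $C^\infty$ as $t\uparrow T$.
\end{theorem}

Table \ref{table} lists some speeds to which these theorems apply, up to
constant factors.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c||c|c|}\hline
$F$ & Theorem \ref{main}, all $n$ & Theorem \ref{surf}, $n=2$\\\hline\hline
$H^\alpha$, $|A|^\alpha$, $\tr A^\alpha$ & $\alpha>1$ & $1<\alpha\le5$\\\hline
$(\tr A^p)^{\alpha/p}$ & $p>0$, $\alpha>1$ & $p\ge1$, $1<\alpha\le5$\\\hline
$(|A|^2+\beta H^2)^{\alpha/2}$, $\beta\ge0$ & $\alpha>1$ & $1<\alpha\le5$\\\hline
$(H|A|^2)^{\alpha/3}$ & $\alpha>1$ & $1<\alpha\le5$\\\hline
$(H+\beta\sigma_k^{1/k})^\alpha$, $\beta>0$, $k\ge2$ & $\alpha>1$ & not covered\\\hline
\end{tabular}
\medskip
\caption{Admissible speeds}\label{table}
\end{table}

For speeds of degree one, convergence to round points goes back to Gerhard
Huisken \cite{Huisken} and Ben Andrews \cite{A94,A07,A10}. For higher degrees,
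Felix Schulze \cite{Schulze} and Ben Andrews and James McCoy \cite{AM} proved
it for sufficiently pinched initial hypersurfaces. Without pinching, Andrews,
McCoy, and Yu Zheng \cite{AMZ} obtained contraction to a point for a large
class of speeds, with no control of the rescaled shape.

For $n\ge3$, degree larger than one, and arbitrary strictly convex data, we
know of two families for which curvature bounds as in Theorem \ref{main} have
been established. The powers of the Gau{\ss} curvature were treated by
Andrews, Pengfei Guan, and Lei Ni \cite{GN,AGN}, and the limits were
identified by Simon Brendle, Kyeongsu Choi, and Panagiota Daskalopoulos
\cite{BCD}. The elementary symmetric functions $\sigma_k$ were treated
recently by Tianci Luo, Yong Wei, Ruijia Zhang, and Rong Zhou \cite{LWZZ}, who
also obtain round points. Both proofs rest on an entropy and on the divergence
structure of the particular speed. These two families violate (F2), so our
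results complement them. We use no integral quantity. Shanze Gao, Haizhong Li,
and Xianfeng Wang \cite{GLW} classified the self-similar solutions for inverse
concave $f$. They point out that the asymptotic behavior of the flow is an
open problem.

Surfaces have been studied one speed at a time. After Andrews' theorem on the
Gau{\ss} curvature \cite{A99}, Oliver Schn\"urer \cite{Schnuerer} found
monotone quantities for $|A|^2$ and a list of further speeds by a computer
search. Schulze and Schn\"urer handled $H^\alpha$ for $\alpha\le5$ in the
appendix of \cite{Schulze}. Andrews and Xuzhong Chen \cite{AC} used the
quantity $F\,|\lambda_1^{-1}-\lambda_2^{-1}|$ for several families, among them
$\tr A^\alpha$ for all $\alpha\ge1$. Martin Franzen \cite{Franzen} investigated
when such quantities cease to exist. Theorem \ref{surf} contains every flow
treated in \cite{Schnuerer} except $\tr A^6$, and its proof can be checked by
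hand.

We borrow several tools. The two-point maximum principle for exterior balls
was developed for degree one by Andrews, Mat Langford, and McCoy
\cite{ALM,AL}; see \cite{SZ} for certain inhomogeneous speeds. Lemma
\ref{ext} adapts it to \eqref{flow}. The product of the speed and the largest
radius of curvature appears in \cite{BCD,GLW}, and the quotient of the speed
and a shifted support function is due to Kaising Tso \cite{Tso}. We also use
Andrews' Harnack inequality \cite{AH} and the reflection method of Bennett
Chow and Robert Gulliver \cite{CG}. The new point is that a small power of
Tso's quotient cancels the reaction term that the higher degree creates in the
exterior ball estimate. This requires a lower bound on the inner radius, which
we draw from the same estimate at an earlier scale.

We do not prove that the limit is round for $n\ge3$ or for $\alpha>5$. For
general speeds this remains open; Section \ref{rest} states what is missing.

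Section \ref{notation} fixes the notation. Theorem \ref{main} is proved in
Section \ref{general}, and Theorem \ref{surf} in Section \ref{surfaces}.

\section{Notation}\label{notation}

We write $K_t$ for the convex body bounded by $M_t$ and parametrize $M_t$ by
its outer unit normal $z\in\S^n$. Derivatives $\nabla$, also written as lower
indices, refer to orthonormal frames of the round sphere. If $s(z,t)$ is the
support function, then $X=sz+\nabla s$. The tensor
$r_{ij}=\nabla_i\nabla_js+s\delta_{ij}$ has the radii of curvature
$r_i=1/\lambda_i$ as eigenvalues, and $\nabla_kr_{ij}$ is totally symmetric.
The width is $b(z,t)=s(z,t)+s(-z,t)$. The flow becomes
$$\partial_ts=-F,\qquad F=f_*(r_{ij})^{-\alpha}.$$

By (F1), $F$ is a convex function of the matrix $(r_{ij})$. We put
$$a^{ij}=-\frac{\partial F}{\partial r_{ij}},\qquad
\D=\partial_t-a^{ij}\nabla_i\nabla_j,\qquad
\tau=a^{ij}\delta_{ij},\qquad |\xi|_a^2=a^{ij}\xi_i\xi_j.$$
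At a given point we choose a frame $e_1,\dots,e_n$ in which $r_{ij}$ is
diagonal, with $r_1\ge\dots\ge r_n$. Then $a^{ij}$ is diagonal with entries
$a_i>0$. The second derivative of $F$ in the direction of a symmetric matrix
$V$ is \cite[Theorem 5.1]{A07}
\begin{equation}\label{second}
F''(V,V)=\sum_{i,j}\frac{\partial^2F}{\partial r_i\partial r_j}V_{ii}V_{jj}
+\sum_{i\ne j}\frac{a_j-a_i}{r_i-r_j}V_{ij}^2 .
\end{equation}
The quotients are understood as limits if $r_i=r_j$. By convexity, the first
sum and each term of the second sum are non-negative.

Homogeneity and concavity give $\sum_i\partial f_*/\partial r_i\ge
f_*(1,\dots,1)=1$. Together with monotonicity and (F2), we obtain
\begin{equation}\label{algebra}
\sum_ia_ir_i=\alpha F,\qquad \tau\ge\alpha Ff,\qquad
\eta\lambda_{\max}\le f\le\lambda_{\max}.
\end{equation}
If $f$ is convex, then $f\ge H/n$, so (F2) holds. Moreover,
$r\mapsto f(r_1^{-1},\dots,r_n^{-1})$ is convex. Hence $f_*$ has convex
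superlevel sets and, being homogeneous of degree one, is concave.

We need the standard evolution equations, see \cite{AH,AMZ},
\begin{align}
\D F&=\tau F,\qquad \D s=\tau s-(1+\alpha)F,\label{ev1}\\
\D z&=\tau z,\qquad \D X=(\alpha-1)Fz,\label{ev2}\\
\D r_{ij}&=-\tau r_{ij}+(\alpha-1)F\delta_{ij}-F''(\nabla_ir,\nabla_jr).
\label{ev3}
\end{align}
The equation for $X$ follows from $\partial_tX=-Fz-\nabla F$ and
$\nabla_i\nabla_jX=\nabla r_{ij}-r_{ij}z$.

The letters $c$ and $C$ stand for positive constants that depend only on $n$,
$\alpha$, and $\eta$, unless we say otherwise.

\section{Hypersurfaces Flowing With Speed $f^\alpha$}\label{general}

\subsection{Convergence to a Point}
We quote two results. Suppose that $f_*$ is concave and vanishes on the
boundary of the positive cone. Then every smooth closed strictly convex $M_0$
has a unique smooth strictly convex solution of \eqref{flow}, and this solution
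converges to a point $Q$ at a finite time $T$ \cite{AMZ}. This applies here,
since $f_*\le\eta^{-1}\min r_i$. Secondly, for concave $f_*$, the function
$t^{\alpha/(1+\alpha)}F(z,t)$ is non-decreasing in $t$ for every $z$
\cite[Theorem 5.6]{AH}.

From now on $Q=0$, so that $s>0$ and $s\to0$ as $t\uparrow T$. We set
$$V:=\frac{\rho^{1+\alpha}F}{b}.$$

\begin{lemma}\label{harnack}
For $T/2\le t\le t'<T$ and $z\in\S^n$, we have
$$F(z,t)\le2F(z,t'),\qquad V(z,t)\le2(1+\alpha),\qquad
b(z,t)\le4\,\frac{T-t}{T-t'}\,b(z,t').$$
\end{lemma}
\begin{proof}
The first inequality follows from the Harnack inequality. It implies
$s(z,t)=\int_t^TF\ge\frac12(T-t)F(z,t)$, and $b\ge s$ gives the second one.
Finally,
$$s(z,t)-s(z,t')\le2(t'-t)F(z,t')\le4\,\frac{t'-t}{T-t'}\,s(z,t').$$
Add the same estimate for $-z$.
\end{proof}

If all radii of curvature of $M_t$ are at least $h$, then $s-h$ is the support
function of a convex body $K'$. Thus $K_t=K'+B_h(0)$ is a union of closed balls
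of radius $h$. Reflection shows that $K_t$ then also contains the ball of
radius $h$ about the final point.

\begin{lemma}\label{reflect}
If all radii of curvature of $M_{t_0}$ are at least $h$, then
$s(\cdot,t_0)\ge h$.
\end{lemma}
\begin{proof}
Fix $e\in\S^n$, and let $z^*=z-2\langle z,e\rangle e$ and $p=s(e,t_0)-h$. The
function $\hat s(z,t)=s(z^*,t)+2p\langle z,e\rangle$ solves the same equation as
$s$ and agrees with $s$ on the equator $\langle z,e\rangle=0$. Let
$\langle z,e\rangle\ge0$, and let $x\in K'$ maximize $\langle x,z\rangle$. Then
$$s(z,t_0)-s(z^*,t_0)\le\langle x,z-z^*\rangle
=2\langle z,e\rangle\langle x,e\rangle\le2p\langle z,e\rangle.$$
By the comparison principle, $s\le\hat s$ on this hemisphere for all
$t\ge t_0$. Taking $z=e$ and $t\uparrow T$ yields $p\ge0$.
\end{proof}

\subsection{Exterior Balls}
Let $R(z,t)$ be the least number such that $K_t$ lies in the closed ball of
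radius $R$ about $X(z,t)-Rz$. Equivalently,
\begin{equation}\label{R}
R(z,t)=\sup_{w\in\S^n\setminus\{z\}}
\frac{s(w,t)-\langle X(z,t),w\rangle}{1-\langle z,w\rangle}.
\end{equation}
Along a unit speed geodesic $w(\sigma)$ starting at $z$, the numerator $\zeta$
solves $\zeta''+\zeta=r(w',w')$ with $\zeta(0)=\zeta'(0)=0$. For
$0<\sigma\le\pi$, the quotient therefore equals
\begin{equation}\label{average}
\frac{\int_0^\sigma\sin(\sigma-u)\,r(w'(u),w'(u))\,du}
{\int_0^\sigma\sin(\sigma-u)\,du}
=r(v,v)+\frac\sigma3\nabla_vr(v,v)+O(\sigma^2),
\end{equation}
where $v=w'(0)$. It follows that $R$ is continuous, that $R\ge r_1$, and that
$\max R=\max r_1$. Since the ball contains $K_t$, we also have $b\le2R$.

\begin{lemma}\label{ext}
Let $t_0>0$. Suppose that $\phi$ is smooth, $\phi\ge R$ near $(z_0,t_0)$ for
$t\le t_0$, and $\phi=R$ at $(z_0,t_0)$. Then, at this point,
$$\D\phi\le-\tau\phi+(\alpha-1)F-\frac2\phi|\nabla\phi|_a^2.$$
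\end{lemma}
\begin{proof}
Put $A_i=\phi-r_i\in[0,\phi)$. We show that $\phi_i=0$ whenever $A_i=0$, and
that
\begin{equation}\label{ext2}
\D\phi\le-\tau\phi+(\alpha-1)F-2\sum_{A_i>0}\frac{a_i\phi_i^2}{A_i}.
\end{equation}

\emph{Case 1: The supremum in \eqref{R} is attained at some $w_0\ne z_0$.}
The function
$$Z(z,w,t)=\langle X(z,t)-\phi(z,t)z,\,w\rangle+\phi(z,t)-s(w,t)$$
is non-negative for $t\le t_0$ and vanishes at $(z_0,w_0,t_0)$. Write
$\kappa=\langle z_0,w_0\rangle<1$ and $q_i=\langle e_i,w_0\rangle$. The vanishing
of the $z$-derivatives says that
\begin{equation}\label{first}
(1-\kappa)\phi_i=A_iq_i.
\end{equation}
In particular, $\phi_i=0$ if $A_i=0$. Reflection in the hyperplane
$(z_0-w_0)^\perp$ maps $e_i$ to $e_i'=e_i+q_i(z_0-w_0)/(1-\kappa)$, and these
vectors form an orthonormal frame at $w_0$. Let $r'_{ii}=r(e_i',e_i')$ at $w_0$.
By \eqref{first},
$$\nabla_i(X-\phi z)=-A_ie_i-\phi_iz_0=-A_ie_i'-\phi_iw_0 .$$
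Hence, using also $Z=0$,
$$\nabla^z_{e_i}\nabla^w_{e_i'}Z=-A_i,\qquad
\nabla^w_{e_i'}\nabla^w_{e_i'}Z=\phi-r'_{ii}.$$
Let $\D$ act on the variables $(z,t)$. Then \eqref{ev2} gives
$$\D Z=(1-\kappa)\D\phi+\kappa\bigl((\alpha-1)F-\tau\phi\bigr)
+2\sum a_i\phi_iq_i+F(w_0,t_0).$$
We have $\partial_tZ\le0$, and the Hessian of $Z$ is non-negative in each
direction $(e_i,e_i')$. Therefore
\begin{align*}
0&\ge\D Z+2\sum a_iA_i-\sum a_i(\phi-r'_{ii})\\
&=(1-\kappa)\bigl(\D\phi+\tau\phi-(\alpha-1)F\bigr)+2\sum a_i\phi_iq_i\\
&\qquad+\Bigl(F(w_0,t_0)-F+\sum a_i(r'_{ii}-r_i)\Bigr),
\end{align*}
where we used $\sum a_iA_i=\tau\phi-\alpha F$. The last bracket is non-negative
because $F$ is convex in $(r_{ij})$. Now \eqref{first} yields \eqref{ext2}.

\emph{Case 2: The supremum is not attained.} Then
$\phi=r_1=\dots=r_m$ for some $m\ge1$, and $A_l>0$ for $l>m$. Let $i\le m$.
Applying \eqref{average} with $v=\pm e_i$ shows that $\nabla_ir_{ii}=0$. The
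tensor $S_{kl}=\phi\delta_{kl}-r_{kl}$ is non-negative near $(z_0,t_0)$ for
$t\le t_0$, and $S_{ii}=0$ at this point. So $\phi_k=\nabla_kr_{ii}$ for all
$k$. It follows that $\phi_i=0$ for $i\le m$, and that
$\phi_l=\nabla_lr_{11}=\nabla_1r_{1l}$ for $l>m$.

Moreover, $\partial_tS_{11}\le0$ and $\nabla_k\nabla_kS_{11}\ge0$. For $k=1$
this can be improved, as in \cite{BCD}. Along the geodesic in direction $e_1$,
with arc length $\sigma$ and parallel frames, evaluate $S$ on the vector
$e_1+\sigma\sum_{l>m}(\phi_l/A_l)e_l$. The second derivative at $\sigma=0$ is
non-negative, which means
$$\nabla_1\nabla_1S_{11}\ge2\sum_{l>m}\frac{\phi_l^2}{A_l}.$$
Thus $\D\phi\le\D r_{11}-2a_1\sum_{l>m}\phi_l^2/A_l$. By \eqref{second},
$$F''(\nabla_1r,\nabla_1r)\ge2\sum_{l>m}(a_l-a_1)\frac{\phi_l^2}{A_l},$$
and \eqref{ext2} follows from \eqref{ev3}.
\end{proof}

\begin{corollary}\label{rmax}
The maximum of $r_1$ over $M_t$ is non-increasing in time.
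\end{corollary}
\begin{proof}
If a constant $\phi$ touched $R$ from above as in Lemma \ref{ext}, we would get
$0\le-\tau\phi+(\alpha-1)F\le-F$, because $\tau\phi\ge\sum a_ir_i=\alpha F$.
\end{proof}

\subsection{A Bound for the Inner Radius}
Define times $t_j\ge T/2$ by $\rho_j:=\rho(t_j)=2^{-j}\rho(T/2)$ for
$j=0,1,2,\dots$. By John's theorem, every convex body $K\subset\R^{n+1}$ contains
an ellipsoid $E$, with some center $x_0$, such that
$K-x_0\subset(n+1)(E-x_0)$. Let $E_j$ be such an ellipsoid for $K_{t_j}$, and let
$l_j$ be its shortest semi-axis.

The next lemma says that a very thin body keeps a fixed fraction of its
thickness over many scales. It is essential that this fraction does not depend
on the number of scales.

\begin{lemma}\label{inner}
For every integer $k\ge1$, there is $h_k=h_k(n,\alpha,\eta)>0$ with the
following property. If $j\ge k$, $0<h\le h_k\rho_j$, and all radii of curvature
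of $M_{t_{j-k}}$ are at least $h$, then
$$l_j\ge\frac h{4(n+1)}.$$
\end{lemma}
\begin{proof}
In this proof, we use coordinates $(x',x_{n+1})$ centered at the center of
$E_j$, with the shortest axis of $E_j$ vertical.

We first show that the other axes are long. Let $\Pi$ be the plane spanned by
the two shortest axes, and let $d(t)>0$ be the maximum of the support function
of $K_t$ over $\Pi\cap\S^n$. At a maximum point, some radius of curvature is at
most $d$. By \eqref{algebra}, $d'\le-(\eta/d)^\alpha$ almost everywhere.
Integration over $[t_j,T)$ gives $d(t_j)\ge\eta\rho_j$. So the second shortest
semi-axis is at least $2L$, where
$$L:=\frac{\eta\rho_j}{2(n+1)}.$$
Consequently, $K_t$ contains the horizontal disc of radius $2L$ about the origin
for all $t\le t_j$. Over the interior of this disc, the upper part of $M_t$ is
the graph of a smooth concave function $g(\cdot,t)\ge0$, and
$\partial_tg=-F\sqrt{1+|Dg|^2}$.

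Assume that $h\le L/2$. The origin lies in a closed ball of radius $h$ contained
in $K_{t_{j-k}}$. After reversing the vertical direction if necessary, the top of
this ball lies at height at least $h$ above a point $q'$ with $|q'|\le h$. By
concavity,
$$g(x',t_{j-k})\ge h\Bigl(1-\frac{|x'-q'|}L\Bigr)\qquad\text{for }|x'-q'|\le L.$$
On this smaller disc, we compare $g$ with
$$P(x',t)=\frac h2\Bigl(1-\frac{|x'-q'|^2}{L^2}\Bigr)
-3\Bigl(\frac h{L^2}\Bigr)^\alpha(t-t_{j-k}),\qquad t_{j-k}\le t\le t_j.$$
We have $g\ge P$ on the parabolic boundary. At an interior spatial minimum of
$g-P$, we have $|Dg|=|DP|\le1$, and the principal curvatures of $M_t$ are at most
$h/L^2$. So $\partial_tg\ge-2(h/L^2)^\alpha>\partial_tP$ there. Hence $g\ge P$
throughout, and
$$g(q',t_j)\ge\frac h2-3\Bigl(\frac h{L^2}\Bigr)^\alpha(2^k\rho_j)^{1+\alpha}
\ge\frac h2-C\,2^{k(1+\alpha)}\Bigl(\frac h{\rho_j}\Bigr)^{\alpha-1}h .$$
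As $\alpha>1$, the right-hand side is at least $h/4$ if $h_k$ is small. On the
other hand, $K_{t_j}$ lies below the height $(n+1)l_j$.
\end{proof}

\subsection{An Almost Monotone Quantity}
For $0<\epsilon\le1$, we consider the scaling invariant version of
\eqref{quantity},
$$\Lambda_j:=\max_{z\in\S^n}\;\rho^{\alpha-1}R\,F\,V^\epsilon\,\Big|_{t=t_j}.$$
It controls the speed. Indeed, $R\ge b/2$ and Lemma \ref{harnack} imply
$$\Lambda_j\ge\tfrac12\rho_j^{2\alpha}F^2V^{\epsilon-1}
\ge\frac{\rho_j^{2\alpha}F^2}{4(1+\alpha)}.$$
In view of \eqref{algebra}, we obtain at time $t_j$
\begin{equation}\label{speed}
F\le C\Lambda_j^{1/2}\rho_j^{-\alpha}\qquad\text{and}\qquad
r_n\ge c\,\Lambda_j^{-1/(2\alpha)}\rho_j,
\end{equation}
with constants independent of $\epsilon$.

\begin{theorem}\label{key}
There are $\epsilon\in(0,1]$, an integer $k\ge1$, and $\Lambda_*>0$, depending only
on $n$, $\alpha$, and $\eta$, such that
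$$\Lambda_{j+1}\le2^{(1-\alpha)/2}\max\{\Lambda_j,\,\Lambda_{j+1-k},\,\Lambda_*\}
\qquad\text{for all }j\ge k.$$
In particular, $\Lambda_j\le\Lambda_*$ for all large $j$.
\end{theorem}
\begin{proof}
We will choose $\epsilon$, $k$, and $\Lambda_*$ in this order. The constants $c$,
$C$, $c_0$, $C_1$, and $N$ below do not depend on them. Denote the maximum on
the right-hand side by $\Lambda$. After a parabolic rescaling, we may assume that
$\rho_j=1$. Then $\frac12\le\rho\le1$ on $[t_j,t_{j+1}]$, and this interval has
length less than one.

\emph{Step 1: An inner ball.} By \eqref{speed}, the radii of curvature at time
$t_{j+1-k}$ are at least $h:=c\,2^k\Lambda^{-1/(2\alpha)}$. We take $\Lambda_*$ so
large, depending on $k$, that $h\le h_k/2$. Lemma \ref{inner} then gives
\begin{equation}\label{l}
l:=\tfrac12l_{j+1}\ge c\,2^k\Lambda^{-1/(2\alpha)}.
\end{equation}
Let $x_0$ be the center of $E_{j+1}$, and put
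$$J(z,t):=s(z,t)-\langle x_0,z\rangle-l,\qquad t_j\le t\le t_{j+1}.$$
The support function $s_E$ of $E_{j+1}-x_0$ satisfies $s_E\ge2l$ and
$2(n+1)s_E\ge b(\cdot,t_{j+1})$. Since $E_{j+1}\subset K_t$, we have
$s_E/2\le J\le b$. Together with Lemma \ref{harnack}, this gives
\begin{equation}\label{J}
c_0b\le J\le b\le2R\qquad\text{and}\qquad F\le CJ
\end{equation}
for some $c_0\in(0,1]$. By \eqref{ev1} and \eqref{ev2},
\begin{equation}\label{evJ}
\D J=\tau J+l\tau-(1+\alpha)F.
\end{equation}

\emph{Step 2: The maximum principle.} We claim that, for suitable $N$ and $k$,
\begin{equation}\label{claim}
RF\Bigl(\frac FJ\Bigr)^\epsilon<\mu(t)
:=\Bigl(\frac2{c_0}\Bigr)^\epsilon\Lambda\,e^{N\epsilon(t-t_j)}
\qquad\text{on }\S^n\times[t_j,t_{j+1}].
\end{equation}
This holds at $t_j$ by \eqref{J}. Suppose that it fails for the first time at
some point. There, $\phi=\mu F^{-1-\epsilon}J^\epsilon$ touches $R$ from above.
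Lemma \ref{ext} reads
$$\D\log\phi\le-\tau+(\alpha-1)\frac FR-|\nabla\log\phi|_a^2.$$
Write $\xi=\nabla\log F$ and $\zeta=\nabla\log J$. From \eqref{ev1} and
\eqref{evJ}, we get
$$\D\log\phi=N\epsilon-\tau+\epsilon\,\frac{l\tau-(1+\alpha)F}J
-(1+\epsilon)|\xi|_a^2+\epsilon|\zeta|_a^2 .$$
The gradient terms combine to
$$(1+\epsilon)|\xi|_a^2-\epsilon|\zeta|_a^2-|(1+\epsilon)\xi-\epsilon\zeta|_a^2
=-\epsilon(1+\epsilon)|\xi-\zeta|_a^2\le0.$$
Using $\tau\ge\alpha Ff$ and $F\le CJ$, we arrive at
\begin{equation}\label{ineq}
N\epsilon\le(\alpha-1)\frac FR-\epsilon\alpha\,lf\,\frac FJ+C_1\epsilon .
\end{equation}
We fix $N:=C_1+2$ and distinguish two cases.

If $lf\ge2/\epsilon$, then the first two terms on the right-hand side of
\eqref{ineq} have a non-positive sum, since $J\le2R$. This is a contradiction.

Suppose that $lf<2/\epsilon$. At the point considered,
$RF=\mu(J/F)^\epsilon\ge c\Lambda$. Therefore \eqref{l} yields
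$$(\alpha-1)\frac FR=(\alpha-1)\frac{f^{2\alpha}}{RF}
\le\frac C{(\epsilon l)^{2\alpha}\Lambda}\le\frac C{(\epsilon\,2^k)^{2\alpha}}.$$
Note that $\Lambda$ has cancelled. We choose $k$, depending on $\epsilon$, such
that the last expression is at most $\epsilon$. Again \eqref{ineq} is violated.
This proves \eqref{claim}.

\emph{Step 3: The gain from scaling.} At time $t_{j+1}$, we have $\rho=\frac12$
and $V\le F/J$. Hence
$$\Lambda_{j+1}\le2^{1-\alpha}\mu(t_{j+1})
\le2^{1-\alpha}\bigl(2e^N/c_0\bigr)^\epsilon\Lambda .$$
It suffices to choose $\epsilon$ with $(2e^N/c_0)^\epsilon\le2^{(\alpha-1)/2}$.

The recursion shows first that the sequence $(\Lambda_j)$ is bounded, and then
that $\limsup\Lambda_j\le2^{(1-\alpha)/2}\Lambda_*<\Lambda_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
All estimates below hold for $t$ sufficiently close to $T$. Theorem \ref{key}
and \eqref{speed} bound $F$ at the times $t_j$, and Lemma \ref{harnack} extends
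the bound to the times in between. So
$$F\le C\rho^{-\alpha}\qquad\text{and}\qquad r_n\ge c\rho .$$
As $\rho'=-\rho^{-\alpha}$, integration of the first inequality gives
$s\le C_2\rho$. By Lemma \ref{reflect}, the second one gives $s\ge c_2\rho$.

Next we bound the speed from below. Given $t$, choose $t'<t$ with
$c_2\rho(t')=(C_2+1)\rho(t)$. By Lemma \ref{harnack},
$$\rho(t)\le s(z,t')-s(z,t)\le2(t-t')F(z,t)\le C\rho(t)^{1+\alpha}F(z,t).$$
Thus $F\ge c\rho^{-\alpha}$ and $V\ge c$. Now $\Lambda_j\le\Lambda_*$ implies
$r_1\le R\le C\rho_j$ at time $t_j$. Corollary \ref{rmax} shows that
$r_1\le C\rho$ for all late times.
\end{proof}

\subsection{Direct Consequences}
The rescaled support function $\tilde s=s/\rho$, as a function of
$\tilde t=-\log\rho$, solves
\begin{equation}\label{rescaled}
\partial_{\tilde t}\tilde s
=\tilde s-F\bigl(\nabla_i\nabla_j\tilde s+\tilde s\delta_{ij}\bigr).
\end{equation}

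\begin{corollary}\label{compact}
Under the assumptions of Theorem \ref{main}, each derivative of $\tilde s$ is
bounded for large $\tilde t$ by a constant that does not depend on $M_0$. If
$(M_t-Q)/\rho(t)$ converges in the Hausdorff distance as $t\uparrow T$, then it
converges smoothly to $\S^n$.
\end{corollary}
\begin{proof}
By Theorem \ref{main}, the rescaled radii of curvature eventually lie in a fixed
compact subset of the positive cone. There \eqref{rescaled} is uniformly
parabolic and concave in the second derivatives. Krylov's estimates
\cite{Krylov} and Schauder theory give the bounds, with constants that may
depend on $f$.

Consequently, a Hausdorff limit is a smooth limit, it is strictly convex, and it
is stationary for \eqref{rescaled}. So it satisfies $f^\alpha=\langle X,\nu\rangle$.
For inverse concave $f$ and $\alpha>1$, every closed strictly convex solution of
this equation is a sphere \cite{GLW}. The equation forces it to be the unit
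sphere about the origin.
\end{proof}

\section{Surfaces Flowing With a Convex Speed}\label{surfaces}

In this section, $n=2$, $f$ is convex, and $\lambda_1\le\lambda_2$.

\subsection{A Monotone Quantity}
We build the test function from the level curve $\{f=1\}$. For $0<\theta\le1$,
define $x=x(\theta)$ by $f(\theta,x)=1$. This function is smooth, decreasing, and
concave, with $x(1)=1$. Moreover, $x\le2-\theta$, because $f\ge H/2$. For
$\theta<1$, put
$$d=1-\theta,\qquad m=\frac{x-1}d\in(0,1],\qquad D=1+md^2 .$$
So $-m$ is the slope of the chord from $(\theta,x)$ to $(1,1)$. We have
$x-\theta=(1+m)d$ and $D-\theta=dx$. Concavity gives
\begin{equation}\label{chord}
-x'\le m\qquad\text{and}\qquad m'=\frac{x'+m}d\ge0 .
\end{equation}
On $M_t$, we evaluate these functions at $\theta=\lambda_1/f$. Then
$x=\lambda_2/f$.

\begin{theorem}\label{mon}
For $1<\alpha\le5$, the maximum over $M_t$ of
$$w:=f^{\alpha-1}\Bigl(\frac f{\lambda_1}-1\Bigr)
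\exp\Bigl(-\int_{\lambda_1/f}^1\frac{m(u)}{x(u)}\,du\Bigr)$$
is non-increasing in time.
\end{theorem}

For $f=H/2$, we get $w=\frac12F(\lambda_1^{-1}-\lambda_2^{-1})$, which is the
quantity of \cite{Schulze,AC}. For other $f$, it is in general a different one.
By using chords, we make the second derivatives of $f$ enter only through their
sign.

We begin with the algebraic part of the proof. Let
$$\gamma=1-\frac1\alpha\in\Bigl(0,\frac45\Bigr],\qquad
\delta(\theta)=\frac{\gamma\theta}D,\qquad
B=\delta(1-\delta)+(\gamma-\delta)\,\theta\delta'.$$
Note that $\gamma-\delta=\gamma dx/D>0$.

\begin{lemma}\label{poly}
For $0<\theta<1$, we have
$$\frac{m\theta}{1+m}\,B\le\gamma(1-\gamma)\qquad\text{and}\qquad
B\le\frac{2(1-\delta)^2\theta}{(1+m)d}.$$
\end{lemma}
\begin{proof}
By \eqref{chord}, $D'\ge-2md$. Hence $\theta\delta'\le\delta E/D$, where
$E=D+2md\theta=1+2md-md^2$. It follows that
$$B\le\frac{\gamma\theta}{D^3}N_\gamma,\qquad
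N_\gamma:=D(D-\gamma\theta)+\gamma dxE .$$
Expanding, we find
$$N:=5N_{4/5}=1+8d+18md^2+8m^2d^3+m^2d^4 .$$
Put $y=\sqrt m\,d\le d$, so that $D=1+y^2$.

For the first claim, we need $\frac m{1+m}\theta^2N_\gamma\le(1-\gamma)D^3$. This
inequality is affine in $\gamma$ and obvious for $\gamma=0$. For $\gamma=\frac45$, we
use $\frac{2m}{1+m}\le\sqrt m$ and $\theta\le1-y$, as well as
$$\sqrt m\,N\le1+8y+18y^2+8y^3+y^4=(1+4y+y^2)^2 .$$
We obtain
\begin{align*}
\frac{2m}{1+m}\theta^2N&\le\bigl((1-y)(1+4y+y^2)\bigr)^2\\
&=\bigl(\operatorname{Re}(1+iy)^3+\operatorname{Im}(1+iy)^3\bigr)^2
\le2(1+y^2)^3=2D^3,
\end{align*}
as required.

For the second claim, we need $(1+m)d\,\gamma N_\gamma\le2D(D-\gamma\theta)^2$. With
$v=\gamma/(D-\gamma\theta)$, we have
$\gamma N_\gamma/(D-\gamma\theta)^2=Dv+dxEv^2$, which increases with $\gamma$. So we
may assume that $\gamma=\frac45$. The claim then follows from
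\begin{align*}
D(1&+4d+5md^2)^2-2(1+m)dN\\
&=1+(6-2m)d-5md^2+(12m-36m^2)d^3\\
&\qquad+(16m+19m^2-16m^3)d^4+(38m^2-2m^3)d^5+25m^3d^6\\
&\ge1+4y-5y^2-24y^3+19y^4+36y^5\\
&=(1-5y^2+19y^4)+4y(1-3y^2)^2>0.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{mon}]
The function $w$ is continuous and non-negative, and it vanishes exactly at
umbilic points. Elsewhere it is smooth. By the maximum principle, it suffices to
show that $\D\log w\le0$ at spatial critical points with $w>0$.

We first estimate the coefficients of $\D$. Let
$\omega=\lambda_1f^{-1}\partial f/\partial\lambda_1$. Then
$$a_1=\alpha F\omega\lambda_1,\qquad a_2=\alpha F(1-\omega)\lambda_2 .$$
By \eqref{chord}, $\omega/(1-\omega)=-x'\theta/x\le m\theta/x$. As
$x+m\theta=1+m$, we get
\begin{equation}\label{omega}
\omega\le\frac{m\theta}{1+m},\qquad
\tau=\alpha Ff\bigl(\omega\theta+(1-\omega)x\bigr)
\ge\alpha Ff\,\frac{m\theta^2+x^2}{1+m}=\alpha FfD .
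\end{equation}
In particular,
\begin{equation}\label{reaction}
\delta\tau\ge(\alpha-1)F\lambda_1 .
\end{equation}

Next we compute the evolution of $v=\log\lambda_1=-\log r_1$. Since $r_1$ is a
simple eigenvalue,
$$\D r_1=\D r_{11}-\frac2{r_1-r_2}
\bigl(a_1(\nabla_2r_1)^2+a_2(\nabla_1r_2)^2\bigr).$$
Write $\xi=\nabla\log F$. We apply the chain rule to
$F=f(r_1^{-1},r_2^{-1})^\alpha$ and use the convexity of $f$. Then
\eqref{second} gives
$$F''(\nabla_1r,\nabla_1r)\ge\gamma F\xi_1^2+\frac{2a_1}{r_1}(\nabla_1r_1)^2
+2\,\frac{a_2-a_1}{r_1-r_2}(\nabla_2r_1)^2 .$$
Together with \eqref{ev3}, we obtain
$$\D r_1\le-\tau r_1+(\alpha-1)F-\gamma F\xi_1^2
-\frac{2a_1}{r_1}(\nabla_1r_1)^2-\frac{2a_2}{r_1-r_2}(\nabla_2r_1)^2 .$$
Now $\D v=-\D r_1/r_1-|\nabla v|_a^2$ and $r_2/(r_1-r_2)=\theta/((1+m)d)$. Hence
\begin{equation}\label{v}
\D v\ge\tau-(\alpha-1)F\lambda_1+|\nabla v|_a^2+\gamma F\lambda_1\xi_1^2
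+\frac{2\theta}{(1+m)d}\,a_2v_2^2 .
\end{equation}

We have $\log w=\gamma\log F+\psi(\log\theta)$, where
$\log\theta=v-\frac1\alpha\log F$ and
$$\psi'=-\frac D{dx}=-\frac\gamma{\gamma-\delta},\qquad
\psi''=-\frac{\gamma\,\theta\delta'}{(\gamma-\delta)^2}.$$
At a critical point of $w$, it follows that $\nabla\log\theta=(\gamma-\delta)\xi$ and
$\nabla v=(1-\delta)\xi$. Using $\D\log F=\tau+|\xi|_a^2$ and \eqref{v}, we conclude
that
\begin{align*}
\frac{\gamma-\delta}\gamma\,\D\log w
&=(1-\delta)\,\D\log F-\D v+(\gamma-\delta)\,\theta\delta'\,|\xi|_a^2\\
&\le(\alpha-1)F\lambda_1-\delta\tau+F\lambda_1(\alpha\omega B-\gamma)\,\xi_1^2\\
&\qquad+a_2\Bigl(B-\frac{2(1-\delta)^2\theta}{(1+m)d}\Bigr)\xi_2^2 .
\end{align*}
The terms without derivatives have a non-positive sum by \eqref{reaction}. The
coefficient of $\xi_1^2$ is non-positive by \eqref{omega}, Lemma \ref{poly}, and
$\alpha(1-\gamma)=1$. The coefficient of $\xi_2^2$ is non-positive by Lemma
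\ref{poly}.
\end{proof}

\subsection{Convergence to a Round Point}

\begin{proof}[Proof of Theorem \ref{surf}]
The exponential factor in $w$ is at least $e^{-1}$, and
$\lambda_2-\lambda_1\le2(f-\lambda_1)$. By Theorem \ref{main}, $f\ge c/\rho$ for late
times. So Theorem \ref{mon} yields
$$\frac{\lambda_2}{\lambda_1}-1\le2e\,f^{1-\alpha}\max_{M_0}w
\le C\rho^{\alpha-1}\max_{M_0}w .$$

Take any sequence $\tilde t_i\to\infty$. By Corollary \ref{compact}, a subsequence
of $\tilde s(\cdot,\tilde t_i+\cdot)$ converges smoothly, locally in time, to a
solution of \eqref{rescaled} on $\S^2\times\R$. Its time slices are umbilic, hence
spheres. Their radii $p(\tilde t)$ and centers $q(\tilde t)$ satisfy
$$p'=p-p^{-\alpha},\qquad q'=q .$$
By Theorem \ref{main}, $p$, $1/p$, and $q$ are bounded on $\R$. This forces
$p\equiv1$ and $q\equiv0$. As the sequence was arbitrary, $\tilde s\to1$ in
$C^\infty$.
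\end{proof}

\section{The Remaining Question}\label{rest}

For all speeds in Theorem \ref{main}, we have excluded that the rescaled
hypersurfaces become long or thin, that they develop flat or sharply curved
parts, and that they converge to anything other than a sphere. What we have not
excluded is that they keep moving forever inside a compact family of strictly
convex shapes. By Corollary \ref{compact}, convergence to round points would
follow from a Liouville theorem: the only solution of \eqref{rescaled} on
$\S^n\times\R$ whose support function and radii of curvature lie between two
positive constants is $\tilde s\equiv1$. For stationary solutions, this is the
theorem of \cite{GLW}. We do not know whether it holds in general.

\end{document}
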